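\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Solvability of the Demailly systems]{Solvability of the Demailly systems on curves and in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient slope condition for the solvability, with arbitrary data, of a class of Demailly systems for the mean curvature on compact K\"ahler manifolds. On Riemann surfaces this contains a theorem of Murakami and shows that Demailly's second system is solvable exactly down to the positivity threshold. For the systems involving the full curvature tensor, we show that dimension one is exceptional. Every projective manifold of dimension at least two carries a dual Nakano positive bundle for which they have no positive solution, for an open set of reference metrics and all values of the other data.
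\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a holomorphic vector bundle of rank $r$ on a compact connected K\"ahler manifold $(X,\omega_0)$ of dimension $n$. Griffiths asked whether $E$ carries a Griffiths positive metric whenever it is ample. This is true for $n=1$ \cite{Ume,CF}, and counterexamples with $n=2$ were recently given in \cite{DX,OAI}. Demailly \cite{Dem21,Dem22} proposed to construct positive metrics by solving certain systems of PDEs. In view of the counterexamples, the remaining question is whether these systems find a positive metric whenever there is one.

For a Hermitian metric $h$, put $\Theta_h=\sqrt{-1}F_h$ and $\omega_h=\tr\Theta_h$. The superscript $\circ$ denotes the trace-free part, and we omit $\otimes\Id_E$. Given a reference metric $H$, we write
$$h=e^{-f}He^u,$$
where $f$ is a function and $u$ is a trace-free $H$-Hermitian endomorphism. The first system, in the form stated in \cite[Section 3]{Mur} following \cite[Section 2.19]{Dem21}, is
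\begin{equation}\label{eq:D1}
\begin{cases}
\det_{T_X\otimes E^*}\big({}^T\Theta_h/\omega_0+(1-t)\alpha\big)=e^{\lambda f}a_0,\\
\Theta_h^\circ\wedge\omega_t^{n-1}=-e^fu\,\omega_0^n,\qquad
\omega_t=\dfrac{\omega_h+r(1-t)\alpha\omega_0}{r\alpha+1},
\end{cases}
\end{equation}
with constants $\lambda,\alpha>0$ and a smooth function $a_0>0$.

The second system is defined when $\det E$ is ample. Let $P\in\{N,N^*,G\}$ stand for Nakano, dual Nakano or Griffiths positivity. To a $P$-positive tensor $\Theta$ one attaches the volume form
$$\Phi_N=(\det\nolimits_{T_X\otimes E}\Theta)^{1/r},\quad
\Phi_{N^*}=(\det\nolimits_{T_X\otimes E^*}{}^T\Theta)^{1/r},\quad
\Phi_G=\Big(\int_{|v|=1}\big(\langle\Theta v,v\rangle^n\big)^{-p}dv\Big)^{-1/p},$$
where $p\ge\max(r-1,1)$ is fixed and $dv$ is the invariant probability measure. For a volume form $\Omega$, the system is
\begin{equation}\label{eq:D2}
\begin{cases}
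\Phi_P(\Theta_h+t\omega_h)=e^{\lambda f}(\Omega/\omega_h^n)^\beta\,\Omega,\\
\Lambda_{\omega_h}\Theta_h^\circ=-\varepsilon e^{\kappa f}u .
\end{cases}
\end{equation}
This is \cite[(3.3), (3.3$^\circ$)]{Dem22} with right-hand sides as in \cite[(2.16), (2.16$^\circ$)]{Dem21}. A solution is \emph{positive} if $\omega_h>0$ and $\Theta_h+t\omega_h$ is $P$-positive. The infimum of the $t$ for which some metric has these two properties is the threshold $\tau_P(E)$. Demailly asked whether his systems can be solved down to this threshold, for suitable or even arbitrary data \cite[Question 1.16]{Dem22}.

For $n=1$, Pingali \cite{Pin23} solved \eqref{eq:D1} on direct sums of ample line bundles and reduced the general case to a lower bound for $f$. Murakami \cite[Theorem 1.2]{Mur} proved this bound. Hence, on a curve, \eqref{eq:D1} has a positive solution at $t=1$ if and only if $E$ is ample. He left open both \eqref{eq:D2} on curves and \eqref{eq:D1} in higher dimensions. The vortex bundle is studied in \cite{Man}, and a different equation, which prescribes the whole mean curvature tensor, is solved in \cite{WYY,XYY}.

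Our first result extends Murakami's theorem to all dimensions and to a class of systems containing both \eqref{eq:D1} and \eqref{eq:D2} when $n=1$. Let $\Phi$ be a smooth positive function on the positive definite Hermitian $r\times r$ matrices which is unitarily invariant, concave and homogeneous of degree one. We assume that $\Phi(\Id)=1$ and that $\Phi$ extends continuously by zero to the boundary. Examples are $\det^{1/r}$ and $(\int\langle Mv,v\rangle^{-p}dv)^{-1/p}$; for the boundary behavior of the latter see \cite[2.10(f)]{Dem22}. For $b>0$ and $c\in\mathbb R$, put
$$K_h=\Lambda_{\omega_0}\Theta_h,\qquad s_h=\frac br\tr K_h+c,\qquad M_h=s_h+K_h^\circ,$$
and consider
\begin{equation}\label{eq:S}
\begin{cases}
s_h^\beta\,\Phi(M_h)=e^{\lambda f}a,\\
K_h^\circ=-\varepsilon e^{\kappa f}s_h^\nu\,u.
\end{cases}
\end{equation}
We normalize slopes by $\mu(\mathcal F)=2\pi n\,c_1(\mathcal F)\cdot[\omega_0]^{n-1}/(\operatorname{rank}\mathcal F\cdot[\omega_0]^n)$, and write $\mu_{\min}(E)$ for the least slope of a nonzero torsion-free quotient of $E$.

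\begin{thm}\label{thm:A}
Fix any reference metric $H$, any smooth function $a>0$, and any constants $\lambda,\kappa,\varepsilon,b>0$, $\beta\ge0$, $c\in\mathbb R$, $\nu\in\{0,1\}$. The following are equivalent:
\begin{enumerate}[font=\normalfont]
\item The system \eqref{eq:S} has a smooth solution with $M_h>0$.
\item $E$ admits a Hermitian metric with $M_h>0$.
\item $\mu_{\min}(E)+(b-1)\mu(E)+c>0$.
\end{enumerate}
\end{thm}

On a curve, ampleness means $\mu_{\min}(E)>0$ \cite{Har}. Thus Murakami's theorem is the case $n=b=\kappa=\varepsilon=1$, $c=\beta=\nu=0$, $\Phi=\det^{1/r}$. The case $\nu=1$ settles the second system on curves.

\begin{cor}\label{cor:curve}
Let $n=1$, and let $H$, $a_0$, $\Omega$, $\alpha,\lambda,\kappa,\varepsilon>0$ and $\beta\ge0$ be arbitrary.
\begin{enumerate}[font=\normalfont]
\item The system \eqref{eq:D1} has a solution with $K_h+(1-t)\alpha>0$ if and only if $\mu_{\min}(E)+(1-t)\alpha>0$.
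\item If $\deg E>0$, the system \eqref{eq:D2} has a positive solution if and only if $t>\tau_P(E)$, and $\tau_P(E)=-\mu_{\min}(E)/(r\mu(E))$.
\end{enumerate}
\end{cor}

One would like the same statement for \eqref{eq:D1} and \eqref{eq:D2} in every dimension, with ampleness replaced by the existence of a positive metric. Our second result shows that this is false on every projective manifold of dimension at least two.

\begin{thm}\label{thm:B}
Let $X$ be a projective manifold of dimension $n\ge2$, and let $r\ge\binom{2n+1}{n}-1$. There exist a dual Nakano positive bundle $E$ of rank $r$ on $X$ and a nonempty $C^2$-open set of reference metrics $H$ with $\omega_H>0$, such that no Griffiths positive metric $h$ satisfies
\begin{equation}\label{eq:cushion}
\Lambda_{\omega_h}\Theta_h^\circ=-\varphi\,u
\end{equation}
for any function $\varphi\ge0$. For these $H$ and all values of the other data, \eqref{eq:D1} has no Griffiths positive solution at $t=1$. Likewise \eqref{eq:D2} has no positive solution for $t\le0$, although $\tau_G(E)\le\tau_{N^*}(E)<0$.
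\end{thm}

This failure is independent of the failure of Griffiths' conjecture, since $E$ has a positive metric. Pingali \cite{Pin21} observed that if the trace-free equation is taken with respect to a fixed K\"ahler form and $H$ is Hermitian--Einstein, then all solutions are conformal to $H$. He expected this to restrict the Chern classes. The form $\omega_h$ in \eqref{eq:cushion} was proposed as a way around the difficulty \cite[Section 2.19]{Dem21}. Theorem \ref{thm:B} shows that a Chern number obstruction persists.

The restriction on $H$ in Theorem \ref{thm:B} cannot be dropped.

\begin{thm}\label{thm:C}
Let $\det E$ be ample and $\tau_P(E)<t_1<t_0$. There exist $H$ and $\beta_0$ with the following property. For any $\beta\ge\beta_0$, $\kappa$ and $\Omega$, and for all sufficiently large $\lambda$ and $\varepsilon$, the system \eqref{eq:D2} has a smooth family of positive solutions for $t\in[t_1,t_0]$. In particular, $E$ is $P$-positive if and only if \eqref{eq:D2} has a positive solution at $t=0$ for some data.
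\end{thm}

Theorem \ref{thm:C} is a perturbation result, in which $H$ is already positive. Also, the equivalence (2)$\Leftrightarrow$(3) in Theorem \ref{thm:A} is deduced from a theorem of Li--Zhang--Zhang \cite{LZZ}, so we do not claim another proof of Griffiths' conjecture on curves. The new implication is (2)$\Rightarrow$(1).

Section \ref{sec:comp} collects two comparison lemmas. Section \ref{sec:est} contains the a priori estimates for \eqref{eq:S}, and Section \ref{sec:exist} completes the proof of Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:obs} and \ref{sec:pert}. In Section \ref{sec:rem} we prove uniqueness in rank two and list what remains open.

\section{Proof}

\subsection{Comparison lemmas}\label{sec:comp}

\begin{notation}
\begin{itemize}
\item We put $\Delta=\sqrt{-1}\Lambda_{\omega_0}\partial\bar\partial$ and $g=He^u$. Thus $\det g=\det H$, $K_g^\circ=K_h^\circ$, and $s_h=s_H+b\Delta f$.
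\item The eigenvalues of $u$ are $u_1\ge\dots\ge u_r$. The largest eigenvalue of an endomorphism is denoted by $\lmax$.
\item For $v\ne0$, we put $K_h(v)=h(K_hv,v)/h(v,v)$, and similarly for $K_h^\circ(v)$ and $M_h(v)$. We also put $L_h(v)=h(\log(H^{-1}h)v,v)/h(v,v)$. In particular, $L_g(v)=h(uv,v)/h(v,v)$.
\item A \emph{support function} of $\psi$ at $x$ is a smooth function $\ell$ near $x$ with $\ell\le\psi$ and $\ell(x)=\psi(x)$.
\end{itemize}
\end{notation}

The first lemma is a standard Bochner computation; compare the comparison principle of \cite{WYY}.

\begin{lem}\label{lem:supp}
Let $h,h'$ be Hermitian metrics, and let $v\in E_x$ be an eigenvector for $\lmax(h'^{-1}h)$. Then $\log\lmax(h'^{-1}h)$ has a support function $\ell$ at $x$ with
$$\Delta\ell(x)\ge K_{h'}(v)-K_h(v).$$
\end{lem}

\begin{proof}
Extend $v$ to a local holomorphic section whose $h'$-covariant derivative vanishes at $x$, and take $\ell=\log h(v,v)-\log h'(v,v)$. At $x$ we have $\Delta\log h(v,v)\ge-K_h(v)$ and $\Delta\log h'(v,v)=-K_{h'}(v)$.
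\end{proof}

\begin{lem}\label{lem:log}
Let $h,h'$ be metrics on a fiber of $E$, and let $v\neq0$.
\begin{enumerate}[font=\normalfont]
\item $L_h(v)\ge\log\big(h(v,v)/H(v,v)\big)$.
\item If $h\le e^mh'$ and $h(v,v)=e^mh'(v,v)$, then $L_h(v)\ge L_{h'}(v)+m$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Jensen's inequality in an eigenbasis of $H^{-1}h$. For (2), rescale so that $m=0$, and use an $H$-orthonormal basis to regard $h,h'$ as matrices. The identity $x\log x=\int_0^\infty\big(\frac{x}{1+y}-1+\frac{y}{x+y}\big)dy$ and the equality $v^*hv=v^*h'v$ give
$$v^*(h\log h-h'\log h')v=\int_0^\infty y\,v^*\big((h+y)^{-1}-(h'+y)^{-1}\big)v\,dy\ge0.\qedhere$$
\end{proof}

We also use the interior estimate of Bando--Siu \cite[Proposition 1]{BS}, in the scale-invariant form of \cite[Theorem C.1]{JW}.

\begin{thm}\label{thm:BS}
Given $C_0$, there are $\rho_0,C_1>0$ and $\alpha'\in(0,1)$ with the following property. If $C_0^{-1}H\le h\le C_0H$ and $\rho^2|K_h|\le C_0$ on a ball $B_{2\rho}$ with $\rho\le\rho_0$, then $\rho|\nabla h|+\rho^{1+\alpha'}[\nabla h]_{C^{\alpha'}}\le C_1$ on $B_\rho$. Here $\nabla$ is a fixed connection.
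\end{thm}

Finally, the assumptions on $\Phi$ make it superadditive, and hence monotone. Monotonicity and averaging over permutations of the eigenvalues give
\begin{equation}\label{eq:Phi}
\lambda_{\min}(M)\le\Phi(M)\le\tfrac1r\tr M\qquad(M>0).
\end{equation}

\subsection{A priori estimates}\label{sec:est}

Assume that $h_*$ is a metric with $M_{h_*}\ge2\delta>0$. Write $h_*=e^{-f_*}g_*$ with $\det g_*=\det H$, and put $s_*=s_{h_*}$, $K_*=K_{h_*}$ and $s=s_h$. For $\sigma\in[0,1]$ we consider
\begin{equation}\label{eq:Ssigma}
s+\sigma K_h^\circ>0,\qquad s^\beta\Phi(s+\sigma K_h^\circ)=e^{\lambda f}a,\qquad K_h^\circ=-\varepsilon e^{\kappa f}s^\nu u.
\end{equation}
Note that $s_*+\sigma K_*^\circ\ge2\delta$ for all $\sigma\in[0,1]$. Below, $C$ denotes positive constants independent of $\sigma$ and of the solution. They are also uniform when $(H,a)$ runs over a line segment of data.

The test function in the next proof is a modification of the function $f-u_1$ used in \cite[Section 2.3]{Mur}. Changing the weight of $f$ removes the need for an oscillation bound on $u_1$, which restricted that argument to split bundles.

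\begin{prop}\label{prop:C0}
Every solution of \eqref{eq:Ssigma} satisfies $|f|+|u|\le C$ and $s\ge C^{-1}$.
\end{prop}

\begin{proof}
Let $m=s-\sigma\varepsilon e^{\kappa f}s^\nu u_1>0$ be the least eigenvalue of $s+\sigma K_h^\circ$. By \eqref{eq:Phi},
\begin{equation}\label{eq:ms}
m^{1+\beta}\le e^{\lambda f}a\le s^{1+\beta}.
\end{equation}
We have $s-s_*=b\Delta(f-f_*)$. At a maximum point of $f-f_*$ we get $s\le s_*$, so \eqref{eq:ms} yields $f\le C$ on $X$.

Choose $\gamma\in(0,1)$ with $\gamma\sup s_*\le\delta$, and let $x$ be a maximum point of
$$\psi=\sigma\log\lmax(g_*^{-1}g)-(1-\gamma)b(f-f_*).$$
Let $v\in E_x$ be an eigenvector for $\lmax(g_*^{-1}g)$. Since $g$ and $g_*$ have the same determinant, Lemma \ref{lem:supp} gives
$$\sigma\big(K_*^\circ(v)-K_h^\circ(v)\big)-(1-\gamma)(s-s_*)\le0\quad\text{at }x.$$
Therefore $s+\sigma K_h^\circ(v)\ge\gamma s+\delta$ at $x$.

The metrics $g_*$ and $H$ are uniformly equivalent, so $g(v,v)/H(v,v)\ge e^{u_1-C}$. By Lemma \ref{lem:log}(1), $L_g(v)\ge u_1-C$. Using the last equation of \eqref{eq:Ssigma} and then \eqref{eq:ms}, we obtain
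\begin{equation}\label{eq:key}
\gamma s+\delta\le m+Ce^{\kappa f}s^\nu\le Ce^{\lambda f/(1+\beta)}+Ce^{\kappa f}s^\nu\quad\text{at }x.
\end{equation}
Since $s^\nu\le1+s$, this forces $f(x)\ge-C$. If $\nu=0$, it also gives $s(x)\le C$. In both cases, $m>0$ implies
$$\sigma u_1(x)\le\varepsilon^{-1}e^{-\kappa f(x)}s(x)^{1-\nu}\le C.$$
Hence $\psi\le\psi(x)\le C$ on $X$. As $\lmax(g_*^{-1}g)\ge1$, we conclude that $f\ge-C$ on $X$. Then $s\ge C^{-1}$ by \eqref{eq:ms}.

Finally, at a maximum point of $u_1$, Lemma \ref{lem:supp} for the pair $g,H$ gives $\varepsilon e^{\kappa f}s^\nu u_1\le C$. Thus $u_1\le C$, and $|u|\le C$ because $\tr u=0$.
\end{proof}

For $\nu=1$, Proposition \ref{prop:C0} does not yet bound the curvature. We bound $s$ by the square of the gradient of $f$ and then rescale, in the spirit of \cite{DK}.

\begin{prop}\label{prop:s}
Every solution of \eqref{eq:Ssigma} satisfies $s\le C$.
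\end{prop}

\begin{proof}
If $\nu=0$, then $s=m+\sigma\varepsilon e^{\kappa f}u_1\le C$ by \eqref{eq:ms}. Let $\nu=1$, and put $w=\sigma\varepsilon e^{\kappa f}u$, with eigenvalues $w_1\ge\dots\ge w_r$. Then
\begin{equation}\label{eq:w}
w_1<1,\qquad s^{1+\beta}\Phi(1-w)=e^{\lambda f}a.
\end{equation}
Suppose that $S=\sup s\to\infty$ along a sequence of solutions, whose index we omit. Let $x$ be a minimum point of $\Phi(1-w)$. By \eqref{eq:w} and Proposition \ref{prop:C0}, $s(x)\ge S/C$ and $\Phi(1-w(x))\to0$. By \eqref{eq:Phi}, $w_1(x)\to1$.

\emph{Step 1: $S\le C(1+|\partial f(x)|^2)$.}
Regard $\Phi$ as a symmetric function of the eigenvalues. Let $q_i$ be its partial derivatives at $(1-w_1(x),\dots,1-w_r(x))$. Symmetry, concavity and monotonicity give $q_1\ge\dots\ge q_r\ge0$. Concavity and homogeneity give $\Phi(y)\le\sum q_iy_i$ for all positive $y$, with equality at $y=1-w(x)$. In particular $\sum q_i\ge1$, and the function $\sum q_iw_i$ attains its maximum at $x$. With $p_i=q_i/\sum_jq_j$, we have
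$$\sum p_iw_i(x)=1-\frac{\Phi(1-w(x))}{\sum q_i}\ge\frac12$$
far enough along the sequence. Put
$$R=\sum_ip_iu_i=\sum_{k<r}(p_k-p_{k+1})(u_1+\dots+u_k).$$
Then $e^{\kappa f}R$ attains its maximum at $x$, and $R(x)\ge C^{-1}$.

Apply Lemma \ref{lem:supp} to the metrics induced by $g$ and $H$ on $\bigwedge^kE$, using the wedge product of the first $k$ eigenvectors of $u$. At every point, $u_1+\dots+u_k$ then has a support function whose Laplacian is at least
\begin{equation}\label{eq:subh}
\varepsilon e^{\kappa f}s\,(u_1+\dots+u_k)-C\ge-C.
\end{equation}
So $R$ has a support function $\ell$ at $x$ with $\Delta\ell(x)\ge-C$. The function $\kappa f+\log\ell$ has a local maximum at $x$. There $\partial\ell/\ell=-\kappa\,\partial f$, and
$$\kappa\Delta f\le-\frac{\Delta\ell}{\ell}+\frac{|\partial\ell|^2}{\ell^2}\le C+\kappa^2|\partial f|^2 .$$
Since $s=s_H+b\Delta f$ and $s(x)\ge S/C$, Step 1 follows.

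\emph{Step 2: rescaling.}
Take holomorphic coordinates centered at $x$ in which $\omega_0(x)$ is standard, and dilate them by $S^{1/2}$. We have $|K_h|\le CS$. By Proposition \ref{prop:C0} and Theorem \ref{thm:BS}, we may pass to a subsequence along which $\sigma\to\sigma_\infty$, $f\to F$ in $C^1_{\mathrm{loc}}(\mathbb C^n)$, and $u_1\to U$ locally uniformly. The limits $F$ and $U$ are bounded. They are subharmonic, because $\Delta f\ge-C$ and, by \eqref{eq:subh}, $\Delta u_1\ge-C$ in the viscosity sense before rescaling. Moreover,
\begin{equation}\label{eq:limit}
dF(0)\ne0,\qquad\sigma_\infty\varepsilon e^{\kappa F}U\le1,\qquad\sigma_\infty\varepsilon e^{\kappa F(0)}U(0)=1,
\end{equation}
where the first assertion is Step 1.

If $V$ is bounded and subharmonic on $\mathbb C^n$, the mean of $\sup V-V$ over $B_\rho(0)$ is at most $(1+|z|/\rho)^{2n}(\sup V-V(z))$ for every $z$. Hence this mean tends to zero as $\rho\to\infty$. Applying this to $F$ and $U$, we find points at which both are arbitrarily close to their suprema. By \eqref{eq:limit},
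$$e^{\kappa\sup F}\sup U\le e^{\kappa F(0)}U(0),\qquad U(0)>0.$$
Thus $F(0)=\sup F$, which contradicts $dF(0)\neq0$.
\end{proof}

\subsection{Existence}\label{sec:exist}

We use degree theory, as in \cite{Pin23}, with a homotopy that decouples the two equations.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \cite[Theorem 1.5]{LZZ},
\begin{equation}\label{eq:LZZ}
\mu_{\min}(E)=\sup\{y\in\mathbb R\mid K_{h'}\ge y\text{ for some metric }h'\}.
\end{equation}
The function $\frac1r\tr K_h$ has mean $\mu(E)$. If $h'=e^{-\chi}h$ with $\Delta\chi=(b-1)(\frac1r\tr K_h-\mu(E))$, then
$$M_h=K_{h'}+(b-1)\mu(E)+c.$$
Conversely, given $h'$, the same identity holds for $h=e^{-\chi}h'$ with $\Delta\chi=(b^{-1}-1)(\frac1r\tr K_{h'}-\mu(E))$. So \eqref{eq:LZZ} gives (2)$\Leftrightarrow$(3). As (1)$\Rightarrow$(2) is clear, it remains to prove (2)$\Rightarrow$(1). Fix $h_*$ as in Section \ref{sec:est}.

\emph{Step 1: a fixed point problem.}
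The conditions
$$s-\sigma\varepsilon e^{\kappa f}s^\nu u>0,\qquad s^\beta\Phi(s-\sigma\varepsilon e^{\kappa f}s^\nu u)=e^{\lambda f}a$$
determine a unique number $s=\hat s>0$, which depends smoothly on $\sigma$, the base point, $f$ and $u$. For $\nu=0$ this holds for all $(f,u)$, since the left-hand side increases from $0$ to $\infty$ with positive derivative in $s$. For $\nu=1$ it holds on the open set $\{\sigma\varepsilon e^{\kappa f}u_1<1\}$, by \eqref{eq:w}. Thus \eqref{eq:Ssigma} is equivalent to
\begin{equation}\label{eq:semilin}
K_h=\frac{\hat s-c}{b}-\varepsilon e^{\kappa f}\hat s^{\,\nu}u.
\end{equation}
Both sides are $h$-Hermitian. The Hermitian form $h(K_h\cdot,\cdot)$ is a positive constant multiple of $\nabla^*\nabla h$, plus a smooth function of $(h,\nabla h)$. Hence \eqref{eq:semilin} can be written as
$$h=T(h):=(\nabla^*\nabla+1)^{-1}\mathcal N(h,\nabla h),$$
where $\mathcal N$ is smooth in its arguments and in the parameters. The map $T$ is smooth and locally compact on an open subset of the Banach space of $C^1$ Hermitian forms. Its fixed points are smooth by elliptic regularity.

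Following \cite{UY}, we choose data for which a solution is known:
$$H'=h_*\exp\big(K_*^\circ/(\varepsilon s_*^\nu)\big),\qquad a'=s_*^{1+\beta}.$$
For these data, $h_*$ solves \eqref{eq:Ssigma} at $\sigma=0$, with $f=0$. We first move $(H',a')$ linearly to $(H,a)$ with $\sigma=0$, and then increase $\sigma$ to $1$.

Propositions \ref{prop:C0} and \ref{prop:s} and Theorem \ref{thm:BS} bound all fixed points along this homotopy in $C^{1,\alpha'}$, and bound them below as metrics. For $\nu=1$, \eqref{eq:w} gives $\Phi(1-w)\ge C^{-1}$, so $w_1$ stays away from $1$. The fixed points therefore form a compact subset of the domain, and the Leray--Schauder index is constant along the homotopy (see \cite{GD}). It suffices to show that, for the initial data, $h_*$ is the only fixed point and is nondegenerate. The index is then $\pm1$.

\emph{Step 2: the initial problem.}
Here the reference metric is $H'$ and $\sigma=0$. The trace of \eqref{eq:semilin} reads
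$$b\Delta f=s_*\big(e^{\lambda f/(1+\beta)}-1\big),$$
so $f=0$ by the maximum principle. The trace-free part becomes $K_h^\circ=-\varphi u$, with $\varphi=\varepsilon s_*^\nu>0$. Let $e^m$ be the maximum of $h(v,v)/h_*(v,v)$ over all nonzero $v\in E$, and let $v$ attain it. Lemmas \ref{lem:supp} and \ref{lem:log}(2) give
$$0\le K_h(v)-K_*(v)=-\varphi\big(L_h(v)-L_{h_*}(v)\big)\le-\varphi m.$$
Hence $h\le h_*$, and $h=h_*$ since the determinants agree.

Now let $\eta$ lie in the kernel of the linearization at $h_*$. It is smooth, and $h_\theta=h_*+\theta\eta$ solves \eqref{eq:semilin} up to $O(\theta^2)$. The linearized trace equation is $b\Delta\dot f=\frac{\lambda}{1+\beta}s_*\dot f$. So $\dot f=0$, that is, $\tr(h_*^{-1}\eta)=0$. Let $m$ be the maximum of $\eta(v,v)/h_*(v,v)$, and let $v$ attain it. For small $\theta>0$, the same two lemmas give
$$0\le K_{h_\theta}(v)-K_*(v)\le-\varphi\log(1+\theta m)+O(\theta^2).$$
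Thus $m\le0$, and $\eta=0$ because it is trace-free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curve}]
After taking the $r$-th root of its first equation, \eqref{eq:D1} is \eqref{eq:S} with $b=1$, $c=(1-t)\alpha$, $\beta=\nu=0$ and $\Phi=\det^{1/r}$. This proves (1).

For (2), the positivity conditions force $b:=1+rt>0$. With $c=0$, we have $\Theta_h+t\omega_h=M_h\omega_0$ and $\omega_h=(rs_h/b)\omega_0$. So \eqref{eq:D2} is \eqref{eq:S} with $\nu=1$, with $a=(b/r)^\beta(\Omega/\omega_0)^{1+\beta}$, and with $\varepsilon$ replaced by $r\varepsilon/b$. Condition (3) of Theorem \ref{thm:A} reads $\mu_{\min}(E)+rt\mu(E)>0$. It implies $b>0$, since $\mu_{\min}(E)\le\mu(E)$.
\end{proof}

\subsection{An obstruction in dimension at least two}\label{sec:obs}

Equation \eqref{eq:cushion} bounds the largest eigenvalue of the mean curvature in $L^1$, independently of $\varphi$ and of the unknown K\"ahler form $\omega_h$. For Griffiths positive metrics this has a topological consequence.

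\begin{prop}\label{prop:chern}
Let $n\ge2$, and suppose that $\Theta_H\le\delta\,\omega_H$ in the sense of Griffiths, for a constant $\delta$. If a Griffiths positive metric $h$ satisfies \eqref{eq:cushion} with $\varphi\ge0$, then
\begin{equation}\label{eq:chern}
\big(2c_2(E)-c_1(E)^2\big)\cdot c_1(E)^{n-2}\le n\delta\,c_1(E)^n.
\end{equation}
\end{prop}

\begin{proof}
We take all traces and Laplacians with respect to the K\"ahler form $\omega=\omega_h$. Put $K=\Lambda_\omega\Theta_h$, so that $K>0$ and $\tr K=n$.

\emph{Step 1: the $L^1$ bound.}
Let $v$ be an eigenvector of $u$ for $u_r$. Since $\varphi\ge0$, equation \eqref{eq:cushion} gives $K_h^\circ(v)=\lmax(K)-n/r$. The hypothesis on $H$ gives $K_H^\circ(v)\le(\delta-1/r)\Lambda_\omega\omega_H$. By Lemma \ref{lem:supp}, the function $-u_r=\log\lmax(g^{-1}H)$ has at every point a support function whose Laplacian is at least
$$G:=\lmax(K)-\frac nr-\Big(\delta-\frac1r\Big)\Lambda_\omega\omega_H.$$
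We claim that $\int_XG\,\omega^n\le0$. Otherwise, since $G$ is continuous, there is a smooth $\chi$ with $\Delta\chi<G$ everywhere. This is impossible at a maximum point of $-u_r-\chi$. As $\omega_H$ and $\omega$ are cohomologous, $\int_X\Lambda_\omega\omega_H\,\omega^n=n\int_X\omega^n$. Therefore
\begin{equation}\label{eq:L1}
\int_X\lmax(K)\,\omega^n\le n\delta\int_X\omega^n.
\end{equation}

\emph{Step 2: a pointwise inequality.}
In $\omega$-orthonormal coordinates at a point, write $\Theta_h=\sqrt{-1}\sum\Theta_{j\bar k}\,dz^j\wedge d\bar z^k$ and $|\Theta|^2=\sum|\Theta_{j\bar k}|^2$, with Hilbert--Schmidt norms. For a unit vector $\xi$, put $\Theta(\xi)=\sum\Theta_{j\bar k}\xi^j\bar\xi^k$. Completing $\xi$ to an orthonormal basis and using Griffiths positivity, we get $0\le\Theta(\xi)\le K$. Hence $\tr(\Theta(\xi)^2)\le\tr(\Theta(\xi)K)$. Averaging over the unit sphere yields
$$\frac{|K|^2+|\Theta|^2}{n(n+1)}\le\frac{|K|^2}{n},$$
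that is, $|\Theta|^2\le n|K|^2$. Also $|K|^2\le n\lmax(K)$. Consequently,
$$-\tr(\Theta_h\wedge\Theta_h)\wedge\omega^{n-2}=\frac{|\Theta|^2-|K|^2}{n(n-1)}\,\omega^n\le\frac{|K|^2}{n}\,\omega^n\le\lmax(K)\,\omega^n.$$
The form $\tr(\Theta_h\wedge\Theta_h)$ represents $4\pi^2(c_1^2-2c_2)$, and $\omega$ represents $2\pi c_1$. Integrating and using \eqref{eq:L1}, we obtain \eqref{eq:chern}.
\end{proof}

We violate \eqref{eq:chern} with the dual of a syzygy bundle. To make it strictly positive, we pull it back by a power map and twist by a fixed ample line bundle. This device is also used in \cite{OAI}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $m=n+1$ and $V=H^0(\PP^n,\OO(m))$, and define $Q$ by
$$0\to Q^*\to V\otimes\OO\to\OO(m)\to0.$$
Then $Q$ is globally generated of rank $r_0=\binom{2n+1}{n}-1\ge m$. If $\zeta$ is the hyperplane class, then $c_1(Q)=m\zeta$ and $2\,\mathrm{ch}_2(Q)=-m^2\zeta^2$.

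The bundle $Q^*(1)$ is also globally generated. Indeed, consider its sections
$$(x_jq)\otimes x_0-(x_0q)\otimes x_j,\qquad j\ge1,\quad\deg q=m-1.$$
At $[1:0:\dots:0]$ their values $x_jq$ span the fiber, and the bundle is homogeneous. A $U(n+1)$-invariant inner product on $H^0(Q^*(1))$ thus induces an invariant Griffiths semipositive metric on $Q^*(1)$. Let $\omega_{FS}$ be the Fubini--Study curvature form of $\OO(1)$. Untwisting and dualizing, we get an invariant metric $H_Q$ on $Q$ with
$$\Theta_{H_Q}\le\omega_{FS},\qquad\tr\Theta_{H_Q}=m\,\omega_{FS}.$$
The second identity holds because both sides are invariant and cohomologous.

Let $A$ be a very ample line bundle on $X$, with a metric of curvature $\eta>0$. Choose sections $y_0,\dots,y_n$ of $A$ without common zeros. For $d\ge1$, let $\pi=[y_0^d:\dots:y_n^d]\colon X\to\PP^n$, so that $\pi^*\OO(1)=A^d$. Set
$$E=\big(\pi^*Q\oplus\OO^{\oplus(r-r_0)}\big)\otimes A.$$
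This is a quotient of a direct sum of copies of $A$. Its dual is a subbundle of a Nakano negative bundle, so $E$ is dual Nakano positive. In particular, $\tau_G(E)\le\tau_{N^*}(E)<0$.

Let $H$ be the metric on $E$ induced by $H_Q$, the trivial metric, and the metric of $A$. With $\chi=\pi^*\omega_{FS}\ge0$, we have
$$\omega_H=m\chi+r\eta>0,\qquad\Theta_H\le\chi+\eta\le\frac1m\,\omega_H.$$
Fix $\delta$ with $1/m<\delta<1/n$. The conditions $\omega_H>0$ and $\Theta_H<\delta\omega_H$ then define a nonempty $C^2$-open set of metrics.

On the other hand, $c_1(E)=(md+r)c_1(A)$ and $2\,\mathrm{ch}_2(E)=(-m^2d^2+2md+r)c_1(A)^2$. Hence
$$\frac{(2c_2(E)-c_1(E)^2)\cdot c_1(E)^{n-2}}{c_1(E)^n}=\frac{m^2d^2-2md-r}{(md+r)^2}\longrightarrow1\qquad(d\to\infty).$$
Since $n\delta<1$, inequality \eqref{eq:chern} fails for large $d$. By Proposition \ref{prop:chern}, no Griffiths positive metric satisfies \eqref{eq:cushion}.

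At $t=1$, the form $\omega_t$ in \eqref{eq:D1} is a positive multiple of $\omega_h$. So for a Griffiths positive $h$, the second equation of \eqref{eq:D1} has the form \eqref{eq:cushion}. The same is true of \eqref{eq:D2}, and a positive solution of \eqref{eq:D2} with $t\le0$ is Griffiths positive. This proves the last two assertions.
\end{proof}

For example, on $X=\PP^2$ one can take $A=\OO(1)$, $r=9$, $d=16$, and $\delta$ close to $1/3$.

\subsection{Solvability for suitable data}\label{sec:pert}

Demailly used G{\aa}rding's inequality to prove short-time existence \cite[Theorem 2.17]{Dem21}, and introduced $\beta$ to ensure ellipticity \cite{Dem22}. We make his argument uniform on $[t_1,t_0]$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose $H$ such that $\omega_H>0$ and $\Theta_H+t_1\omega_H$ is $P$-positive. The same then holds for all $t\ge t_1$. For $U=(f,u)$ small in $C^2$, put
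$$\mathcal P_t(U)=\Big(-\log\frac{\Phi_P(\Theta_h+t\omega_h)}{\Omega}-\beta\log\frac{\omega_h^n}{\Omega},\ \ e^{-\kappa f}e^{u/2}\big(\Lambda_{\omega_h}\Theta_h^\circ\big)e^{-u/2}\Big).$$
The second component is trace-free and $H$-Hermitian. With $DU=(\lambda f,\varepsilon u)$, the system \eqref{eq:D2} reads $\mathcal P_t(U)+DU=0$.

Let $\mathcal L_t$ be the linearization of $\mathcal P_t$ at $0$. Its second-order part is
$$\big(-\beta r\Delta_{\omega_H}f+B_1(f,u),\ -\Delta_{\omega_H}u+B_2f\big),$$
where $B_1,B_2$ are second-order operators independent of $\beta$, $\kappa$ and $\Omega$. So there is $\beta_0$ such that $\mathcal L_t$ is strongly elliptic for $\beta\ge\beta_0$, uniformly in $t\in[t_1,t_0]$.

Fix such a $\beta$ and put $l=n+3$. We use the Sobolev products $\langle U,U'\rangle_l=\langle(1+\nabla^*\nabla)^lU,U'\rangle_{L^2}$, for a unitary connection preserving the two components. With $N=\min(\lambda,\varepsilon)$, G{\aa}rding's inequality gives
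$$\langle(\mathcal L_t+D)U,U\rangle_l\ge C^{-1}\|U\|_{l+1}^2+(N-C)\|U\|_l^2,$$
where $C$ is independent of $t,\lambda,\varepsilon$. For large $N$, the Lax--Milgram lemma shows that $\mathcal L_t+D$ is invertible, and
$$\|(\mathcal L_t+D)^{-1}Y\|_{l+1}\le C\min\big(\|Y\|_{l-1},\ N^{-1/2}\|Y\|_l\big).$$
Write $\mathcal P_t(U)=\mathcal P_t(0)+\mathcal L_tU+\mathcal R_t(U)$. Since $l-1>n$, for small $U,U'$ we have
$$\|\mathcal R_t(U)-\mathcal R_t(U')\|_{l-1}\le C\big(\|U\|_{l+1}+\|U'\|_{l+1}\big)\|U-U'\|_{l+1}.$$
Hence, for large $N$, the map $U\mapsto-(\mathcal L_t+D)^{-1}(\mathcal P_t(0)+\mathcal R_t(U))$ is a contraction of a ball $\|U\|_{l+1}\le C'N^{-1/2}$, uniformly in $t$. Its fixed point is small in $C^3$, so it is a positive solution. It is smooth on $X\times[t_1,t_0]$ by elliptic regularity and the implicit function theorem.

The last assertion follows because $E$ is $P$-positive exactly when $\tau_P(E)<0$.
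\end{proof}

\section{Some remarks on further study}\label{sec:rem}

Theorem \ref{thm:A} produces a solution for each admissible parameter, but does not assert that the solutions are unique or form a continuous path. For the system of \cite{Pin23,Mur} in rank two, uniqueness follows from the lemmas of Section \ref{sec:comp}.

\begin{prop}
Let $r=2$, $\Phi=\det^{1/2}$, $b=1$, $\beta=\nu=0$ and $\lambda\ge\kappa$. Then \eqref{eq:S} has at most one solution with $M_h>0$.
\end{prop}

\begin{proof}
Solving the first equation for $s_h$ gives
\begin{equation}\label{eq:rk2}
0<M_h(v)=\varepsilon e^{\kappa f}\Big(\sqrt{u_1^2+\varepsilon^{-2}a^2e^{2(\lambda-\kappa)f}}-L_g(v)\Big).
\end{equation}
Let $h\ne h'$ be two solutions. In rank two, the function $d=\log\lmax(g'^{-1}g)$ is symmetric in $g$ and $g'$, and $|u_1-u_1'|\le d$. Let $x$ be a maximum point of $|f-f'|+d$. Exchanging the solutions if necessary, assume that $f'(x)\ge f(x)$. Then $\log\lmax(h'^{-1}h)=f'-f+d$ is maximal at $x$. By Lemma \ref{lem:supp}, $M_{h'}(v)\le M_h(v)$ for a corresponding eigenvector $v\in E_x$.

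By Lemma \ref{lem:log}(2), $L_g(v)\ge L_{g'}(v)+d$. Hence the bracket in \eqref{eq:rk2} for $h$ is at most the bracket for $h'$, and is strictly smaller if $d(x)>0$. If $d(x)=0$, then $f(x)<f'(x)$. In both cases $M_h(v)<M_{h'}(v)$, a contradiction.
\end{proof}

We do not prove uniqueness for $r\ge3$. We also do not claim that the bound on the rank in Theorem \ref{thm:B} is optimal. In particular, it remains open whether \eqref{eq:D1} is solvable at $t=1$, for every reference metric, on dual Nakano positive bundles of rank two over surfaces. Finally, Theorem \ref{thm:B} concerns the thresholds $\tau_{N^*}$ and $\tau_G$. We do not know a Nakano positive bundle with the same property.

\end{document}
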